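# Bogoliubov perturbation theory to all orders: sharp constants and singular interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boßmann, Petrat and Seiringer expanded the low-energy spectral projections and eigenvalues of the mean-field Bose gas to all orders. We extend the expansion, on the torus, to the singular interactions $N^{3\beta-1}V(N^\beta x)$ for all $0<\beta<1$, without a smallness assumption. In both regimes we bound the constant at order $k$ by $C^{k+1}\sqrt{k!}$, so that optimal truncation gives an error $e^{-cN^{1-\beta}}$. In the mean-field regime we also remove the condensation hypothesis and expand each eigenvalue of a degenerate level. Finally, we show that the growth $\sqrt{k!}$ is sharp for the ground state projection, and that the projections are not Borel sums of their series.

## 1. Introduction

### 1.1 Previous results

Consider $N$ bosons with Hamiltonian
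$$H_N=\sum_{j=1}^N\big(-\Delta_j+V^{\rm ext}(x_j)\big)+\lambda\sum_{i<j}v(x_i-x_j),\qquad \lambda=\frac1{N-1}.$$
Bogoliubov's approximation of the low-energy spectrum was justified in [5, 6, 7]. Boßmann, Petrat and Seiringer [1] obtained the corrections to every order. They assume that $V^{\rm ext}$ is confining, that $v$ is of positive type with $v^2\le C(1-\Delta)$, and that a condensation inequality holds (their Assumption 3). To my knowledge, the best results on the questions they left open are as follows.

* **Singular interactions.** It is asked in [1] whether the expansion holds when $v$ converges to a delta function. For $v=N^{3\beta}V(N^\beta\cdot)$ on $\mathbb T^3$, with $\beta<1$ and $V$ small, Bogoliubov theory was proved in [3]. Boßmann, Leopold, Petrat and Rademacher [2] reached the error $N^{-3(1-\beta)/2}$ for the ground state, for $\frac12<\beta<1$ and small $V\geq0$ of positive type. They conjectured an expansion to higher orders, and expected extensions to excited states and to large $V$. For $\beta=1$, the ground state energy is known to order $N^{-1}\log N$ [4].
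* **Constants.** For bounded $v$, the constant in the remainder of order $k$ is bounded by $(Ck)^{(k+5)^2}$ in [1, Remark 3.5], and the bound is worse for unbounded $v$. The authors did not expect this to be optimal, since a comparable dynamical expansion is Borel summable.
* **Hypotheses and degeneracies.** Assumption 3 is verified in [1] only for examples. When several eigenvalues have the same limit, only their sum is expanded.

Related results are Pizzo's expansion of the ground state on the torus, which is not a power series [8], exponential bounds on the number of excitations [9, 10], and eigenvalue expansions for the polaron [11].

### 1.2 Setting

We treat two cases together.

**Case A (trap, fixed interaction).** The particles move in $\mathbb R^d$. The potential $V^{\rm ext}\ge0$ is locally bounded and tends to infinity. The function $v$ is real, even and of positive type, and
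$$|v|\le C(1-\Delta)^{\vartheta}\quad\text{for some }0<\vartheta<1 .$$
This includes the class of [1] (take $\vartheta=\frac12$) and $|x|^{-s}$ for $0<s<\min(2,d)$. We put $\Lambda=1$.

The form domain of $-\Delta+V^{\rm ext}$ embeds compactly in $H^\vartheta$. Hence the Hartree functional has a minimizer $\varphi\ge0$, with energy $e_{\rm H}$ and multiplier $\mu_{\rm H}$. Since $v*\varphi^2$ is bounded, $h=-\Delta+V^{\rm ext}+v*\varphi^2-\mu_{\rm H}$ has compact resolvent. By Perron–Frobenius, $\varphi>0$, $h\ge0$ and $\ker h=\mathbb C\varphi$.

**Case B (torus, short-range interaction).** The particles move in $\mathbb R^d/\mathbb Z^d$ with $d\le3$, and $V^{\rm ext}=0$. Fix $b>0$. The interaction is any bounded even $v\ge0$ with
$$\operatorname{supp}v\subset\{|x|\le\varrho\},\qquad |\hat v_0-b|\le\varrho ,$$
where $\varrho$ is small. Here $\varphi=1$, $h=-\Delta$, $e_{\rm H}=\hat v_0/2$, and we put
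$$\Lambda=1+\|(1-\Delta)^{-1}v\|_\infty .$$
**All constants in Case B are uniform in $v$**, so $v$ may depend on $N$. For $v=\mu^dV(\mu\,\cdot)$ with $\mu$ large, $\Lambda$ is $O(\mu)$ if $d=3$, $O(\log\mu)$ if $d=2$, and $O(1)$ if $d=1$.

In both cases, $H_N-Ne_{\rm H}=\sum_jh_j+\lambda\sum_{i<j}W(x_i,x_j)$, where
$$W(x,y)=v(x-y)-v*\varphi^2(x)-v*\varphi^2(y)+\langle\varphi^2,v*\varphi^2\rangle .\tag{1}$$
Let $\mathcal F$ be the bosonic Fock space over $\{\varphi\}^\perp$, with number operator $\mathcal N$. The unitary excitation map $U$ of [7] sends the $N$-particle space onto $\mathcal F^{\le N}$. By [1, Appendix A], $\mathbb H_N=U(H_N-Ne_{\rm H})U^*$ is given by
$$\mathbb H_N=K_0+F(\mathcal N)K_1+\big[K_2f(\mathcal N)f(\mathcal N+1)+\varepsilon K_3f(\mathcal N)+{\rm h.c.}\big]+\varepsilon^2K_4 .\tag{2}$$
Here $\varepsilon=\lambda^{1/2}$, $F(n)=1-\varepsilon^2(n-1)$, $f=\sqrt{\max(F,0)}$, $K_0=d\Gamma(h)$, and
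$$K_1=\iint W\varphi(x)\varphi(y)\,a_x^*a_y,\qquad K_2=\tfrac12\iint W\varphi(x)\varphi(y)\,a_x^*a_y^*,$$
$$K_3=\iint W\varphi(x)\,a_x^*a_y^*a_y,\qquad K_4=\tfrac12\iint W\,a_x^*a_y^*a_xa_y .$$
Formula (2) uses only that $W$ is real and symmetric with $\int W(x,y)\varphi(y)^2dy=0$. The Bogoliubov Hamiltonian is $\mathbb H_0=K_0+K_1+K_2+K_2^*$.

Let $E_{N,0}\le E_{N,1}\le\dots$ be the eigenvalues of $\mathbb H_N$. Let $e_0\le e_1\le\dots$ be those of $\mathbb H_0$ in Case A, and those of $\sum_{p\neq0}\sqrt{|p|^4+2bp^2}\,a_p^*a_p$ in Case B. A *level* is a nonempty set $I=\{j:e_j=e\}$. We write $r=|I|$, and $\mathbb P$ for the projection in $\mathcal F$ onto the eigenvectors of $\mathbb H_N$ with index in $I$.

Put $S=1+K_0$ in Case A and $S=1+\mathcal N$ in Case B. An *observable* is a symmetric $m$-particle form $A$. We require $\pm A\le C(1+h_1+\dots+h_m)$ in Case A, and that $A$ be bounded in Case B. Let $\mathcal A_N$ be its average over all $m$-element sets of particles, and let $\mathbb A_N=U\mathcal A_NU^*\oplus0$.

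### 1.3 Results

**Theorem 1.** *Fix a level $I$. There are $C,c>0$ such that the following holds whenever $\lambda\Lambda\le c$ and, in Case B, $\varrho\le c$. The eigenvalues $E_{N,j}$, $j\in I$, are separated from the rest of the spectrum. There are coefficients, depending on $v$ but not otherwise on $N$, such that for all $k\ge1$:*

*(a) In trace norm,*
$$\Big\|S^{1/2}\Big(\mathbb P-\sum_{\ell<k}\lambda^{\ell/2}\mathbb P_\ell\Big)S^{1/2}\Big\|_1\le C^{k+1}\sqrt{k!}\,(\lambda\Lambda)^{k/2}.$$

*(b) For every observable $A$,*
$$\Big|\operatorname{Tr}\mathbb A_N\mathbb P-\sum_{\ell<k}\lambda^{\ell/2}\operatorname{Tr}\mathbb A_N\mathbb P_\ell\Big|\le C_A\,C^{k}\sqrt{k!}\;\lambda^{1/2}(\lambda\Lambda)^{k/2}.$$

*(c)*
$$\Big|\frac1r\sum_{j\in I}E_{N,j}-\sum_{\ell<k}\lambda^\ell E_\ell\Big|\le C^{k+1}k!\;\Lambda\,(\lambda\Lambda)^{k}.$$

*(d) Up to an error $C^{k+1}\sqrt{k!}\,\Lambda(\lambda\Lambda)^{k/2}$, the $E_{N,j}$, $j\in I$, are the eigenvalues of a Hermitian $r\times r$ matrix $\sum_{\ell<k}\lambda^{\ell/2}\mathsf M_\ell$. In Case A, each $E_{N,j}$ has its own expansion in powers of $\lambda^{1/2}$, with the same error bound.*

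Letting $N\to\infty$ at fixed $v$ shows that the coefficients in (a)–(c) are those of [1] whenever [1] applies. In Case A, these parts are therefore Corollary 3.4, Theorem 1 and Theorem 2 of [1], with factorial constants, for a larger class of interactions, and without Assumption 3.

Taking $k$ to be a small multiple of $(\lambda\Lambda)^{-1}$ makes all the errors at most $C\Lambda e^{-cN/\Lambda}$. This is $O(e^{-cN})$ in Case A. For $v=N^{3\beta}V(N^\beta\cdot)$ on $\mathbb T^3$ it is $O(e^{-cN^{1-\beta}})$, for every $0<\beta<1$ and every nonzero, bounded, even, compactly supported $V\ge0$. This answers the question of [1] on the torus for $\beta<1$, and gives the three extensions proposed in [2].

**Theorem 2.** *In Case A, assume that $v^2\le C(1-\Delta)$ and that $v$ is not constant.*

*(a) If $v$ is bounded and $I=\{0\}$, then $\|\mathbb P_\ell\|\ge c^\ell\sqrt{\ell!}$ for some $c>0$ and all even $\ell$. Thus the series diverges for every $N$, and Theorem 1(a) is sharp up to the value of $C$.*

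*(b) For no level is $\mathbb P$ a Borel sum. That is, there is no weakly measurable $\mathsf B(t)$ with $\|\mathsf B(t)\|\le Ce^{Ct}$ such that $\mathbb P=\lambda^{-1}\int_0^\infty e^{-t/\lambda}\mathsf B(t)\,dt$ for all large $N$.*

We do not treat singular scalings in traps or the limit $N\to\infty$ at $\beta=1$. We also do not decide whether the scalar energy series is Borel summable.

The proof replaces (2) by a polynomial, non-self-adjoint operator, using the device of Dyson [12] and Maleev from spin-wave theory. On vectors with at most $M$ excitations, and after a renormalization in Case B, this operator is analytic for $|\varepsilon|^2\Lambda M\ll1$. Cutting off at $M$ excitations costs only $e^{-cM}$.

## 2. Preliminaries

Let $\mathcal F^\pm$ and $\mathcal F^\circ$ be the spaces with norms $\|\psi\|_\pm=\|(1+K_0)^{\pm1/2}\psi\|$ and $\|\psi\|_\circ=\|S^{1/2}\psi\|$. We have $K_0\ge c\mathcal N$, and the embedding $\mathcal F^+\subset\mathcal F$ is compact. A subscript $s$ indicates the additional weight $e^{s\mathcal N}$. Put $\Pi_M=\mathbf 1(\mathcal N\le M)$ and $\mathcal F^+_{\rm fin}=\bigcup_M\Pi_M\mathcal F^+$.

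An operator has *bandwidth* $m$ if it changes $\mathcal N$ by at most $m$. Its norm is then at most $2m+1$ times the supremum of the norms of its blocks. In estimates, we may therefore move powers of $\mathcal N+1$ across it.

**Lemma 3.** *If $\pm W\le w_0(1+h_1+h_2)$, then $K_1$, $K_2$, $K_3(\mathcal N+1)^{-1/2}$ and $K_4(\mathcal N+1)^{-1}$ map $\mathcal F^+$ to $\mathcal F^-$ with norm at most $Cw_0$. In particular, $\pm(\mathbb H_N-K_0)\le Cw_0(1+K_0)$ on $\mathcal F^{\le N}$.*

*Proof.* The operators $K_1,\dots,K_4$ create $i$ and annihilate $i'$ particles, with $(i,i')=(1,1),(2,0),(2,1),(2,2)$. Let $\phi$ and $\psi$ have $n+i$ and $n+i'$ particles. Pad both with factors $\varphi$ to obtain functions $\phi',\psi'$ of $n+2$ variables. The matrix element is then at most
$$C(n+1)^{(i+i')/2}\,|\langle\phi',W(x_1,x_2)\psi'\rangle| .$$
Permutation symmetry, $h\varphi=0$ and $K_0\ge c\mathcal N$ give $\|(1+h_1+h_2)^{1/2}\phi'\|\le C(n+1)^{-1/2}\|\phi\|_+$, and likewise for $\psi$. So the block has norm at most $Cw_0(n+1)^{(i+i')/2-1}$. ∎

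The next result shows that Assumption 3 of [1] always holds, with an $O(1)$ error.

**Proposition 4.** *In Case A, $\mathbb H_N\ge\frac12K_0-C$ on $\mathcal F^{\le N}$.*

*Proof.* For the translate $u_y$ of $u\in H^1$ we have
$$|\langle u,vu\rangle-\langle u_y,vu_y\rangle|\le C\|u-u_y\|_{H^\vartheta}\|u\|_{H^\vartheta}\le C|y|^{1-\vartheta}\|u\|^2_{H^1}.$$
Averaging over $y$ shows that $v_\tau=e^{\tau\Delta}v$ satisfies $\pm(v-v_\tau)\le C\tau^{(1-\vartheta)/2}(1-\Delta)$.

Define $W_\tau$ by (1), with $v_\tau$ in place of $v$ and the same $\varphi$. For a fixed small $\tau$, Lemma 3 bounds the contribution of $W-W_\tau$ to $\mathbb H_N$ by $\frac12(1+K_0)$.

The function $v_\tau$ is bounded, continuous and of positive type, so Onsager's argument applies. With $\nu=\sum_i\delta_{x_i}-N\varphi^2$,
$$\sum_{i,j}W_\tau(x_i,x_j)=\iint v_\tau(x-y)\,d\nu(x)\,d\nu(y)\ge0 .$$
Hence $\lambda\sum_{i<j}W_\tau(x_i,x_j)\ge-4\|v_\tau\|_\infty$. ∎

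Letting $N\to\infty$ on $\mathcal F^+_{\rm fin}$ gives $\mathbb H_0\ge\frac12K_0-C$. So in Case A, $\mathbb H_0$ has form domain $\mathcal F^+$ and compact resolvent.

Now put $J(n)=\prod_{i=0}^{n-1}f(i)$ and $J=J(\mathcal N)$. Then $0\le J\le\sqrt2$, and $J(n)=0$ for $n>N$. Define the following polynomial in $\varepsilon$:
$$D(\varepsilon)=K_0+F(\mathcal N)K_1+K_2+F(\mathcal N)F(\mathcal N+1)K_2^*+\varepsilon K_3+\varepsilon F(\mathcal N)K_3^*+\varepsilon^2K_4 .$$
We have $J(n+1)=J(n)f(n)$, $f(n)^2=F(n)$ for $n\le N$, and $F(N)=0$. Comparing terms sector by sector gives the exact identity
$$\mathbb H_NJ=JD(\lambda^{1/2}).\tag{3}$$

## 3. Gevrey expansions

Put $z_N=(\lambda\Lambda)^{1/2}$. Call a Banach-space-valued quantity $Y=Y(N,v)$ *Gevrey* if there are $Y_\ell=Y_\ell(v)$ such that, for all small $z_N$ and all $k\ge0$,
$$\Big\|Y-\sum_{\ell<k}z_N^\ell Y_\ell\Big\|\le C^{k+1}\sqrt{k!}\,z_N^k .$$
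Letting $N\to\infty$ gives $\|Y_k\|\le C^{k+1}\sqrt{k!}$. Adjoints of Gevrey quantities are Gevrey.

The next lemma collects variants of standard facts. Part (c) uses the reduction process of Rellich and Kato. We write $\mathbb D_M=\{z\in\mathbb C:|z|<\delta M^{-1/2}\}$.

**Lemma 5.** *(a) $Y$ is Gevrey if and only if, for some $\delta>0$, there are $N$-independent holomorphic functions $Y^M$ on $\mathbb D_M$, $M\ge1$, such that, with $Y^0=0$,*
$$\|Y^M-Y^{M-1}\|\le Ce^{-cM}\ \text{ on }\mathbb D_M,\qquad \|Y-Y^M(z_N)\|\le Ce^{-cM}\ \text{ if }z_N\in\mathbb D_M .$$

*(b) Let $Y$ be Gevrey, and let $\Phi$ be holomorphic and bounded by $C$ on the ball of radius $c$ about $Y_0$. Then $\Phi(Y)$ is Gevrey, and its series is obtained by formal substitution.*

*(c) For fixed $v$, the ordered eigenvalues of a Gevrey Hermitian matrix are Gevrey.*

*Proof.* (a) If $Y$ is Gevrey, take $Y^M=\sum_{\ell<M}z^\ell Y_\ell$ with $\delta$ small.

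Conversely, let $Z^m=Y^m-Y^{m-1}$ and $k\ge1$. By Cauchy's estimate, the Taylor coefficients of $Z^m$ of order $\ell\le k$ satisfy
$$\|Z^m_\ell\|\le Ce^{-cm}(m/\delta^2)^{\ell/2}\le C(Ck)^{\ell/2}e^{-cm/2}.$$
Put $Y_\ell=\sum_mZ^m_\ell$, $z=z_N$ and $M=\lfloor\delta^2/(4z^2)\rfloor$. Then
$$Y-\sum_{\ell<k}z^\ell Y_\ell=\sum_{m\le M}\Big(Z^m(z)-\sum_{\ell<k}z^\ell Z_\ell^m\Big)+\big(Y-Y^M(z)\big)-\sum_{\ell<k}z^\ell\sum_{m>M}Z^m_\ell .$$
The first sum is at most $\sum_m2Ce^{-cm}(z\sqrt m/\delta)^k\le C(Ckz^2)^{k/2}$. The other terms are at most $Ce^{-c'/z^2}\sum_{\ell<k}(Ckz^2)^{\ell/2}$. We conclude with $e^{-c'/z^2}\le(Ckz^2)^{(k-\ell)/2}$ and $k^k\le e^kk!$.

(b) For small $\delta$ and $z_N$, both $Y$ and its partial sums on $\mathbb D_M$ lie in the ball of radius $c/2$, where $\Phi$ is Lipschitz. Apply (a) to the functions $\Phi(Y^M)$.

(c) We use induction on the size of the matrix, and may assume that $\operatorname{Tr}Y=0$. If all $Y_\ell$ vanish, the eigenvalues are Gevrey with zero series.

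Otherwise $Y=z_N^mY'$, where $Y'$ is Gevrey and $Y'_0\ne0$. Since $Y_0'$ is Hermitian and traceless, it has at least two distinct eigenvalues. For each of them, let $\iota$ be the inclusion of the eigenspace and $\pi$ the corresponding Riesz projection of $Y'$. By (b), the smaller Hermitian matrix
$$(\iota^*\pi\iota)^{-1/2}\,\iota^*Y'\pi\iota\,(\iota^*\pi\iota)^{-1/2}$$
is Gevrey. Its eigenvalues are those of $Y'$ on $\operatorname{Ran}\pi$, so the induction hypothesis applies. ∎

## 4. Proof of Theorem 1

Limits in this section refer to $z_N\to0$ and, in Case B, also $\varrho\to0$. Let $\Theta=(-1)^{\mathcal N}$.

**Proposition 6.** *There is a fixed self-adjoint operator $L_\infty$ with form domain $\mathcal F^+$ and eigenvalues $e_j'=e_j+{\rm const}$. For complex $|z|<z_1$, there are also an $N$-independent scalar $\kappa(z)$ and $N$-independent operators $T(z)$ and $\mathcal D(z)$. With $T=T(z_N)$ and $\mathbb H'=\mathbb H_N-\kappa(z_N)$, they have the following properties for small $z_N$ and $\varrho$.*

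**(P1)** *$\mathcal D(z)$ has bandwidth 6, and $\Theta\mathcal D(z)\Theta=\mathcal D(-z)$. For every $M\ge1$, the map $\mathcal D(z)\Pi_M:\mathcal F^+\to\mathcal F^-$ is holomorphic and bounded by $C$ on $|z|<z_1M^{-1/2}$. The form $\mathcal D(0)$ is symmetric and converges to $L_\infty$ in $\mathcal L(\mathcal F^+,\mathcal F^-)$.*

**(P2)** *$\kappa(z)$ and $T(z)$ are even in $z$, and $T(z)$ commutes with $\Theta$. The function $\kappa$ is holomorphic, with $|\kappa|\le C\Lambda$. For real $z$, $\kappa(z)$ is real, and $T(z)$ is unitary and maps $\mathcal F^+$ onto itself. For each $s>0$ there is $s'>0$ such that $T(z):\mathcal F^+_s\to\mathcal F^\circ_{s'}$ is holomorphic and uniformly bounded for $|z|<s'$.*

**(P3)** *$\mathbb H'JT\phi=JT\mathcal D(z_N)\phi$ for $\phi\in\mathcal F^+_{\rm fin}$, in the form sense.*

**(P4)** *$\|T\xi\|_\circ+\|T^*JT\xi\|_+\le C\|\xi\|_+$.*

**(P5)** *$\langle\psi,\mathbb H'\psi\rangle\ge c\|T^*\psi\|_+^2-C\|\psi\|^2$ for $\psi\in\Pi_N\mathcal F^+$.*

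In Case A, take $T=1$, $\kappa=0$, $\mathcal D=D$ and $L_\infty=\mathbb H_0$. The proposition then follows from Lemma 3, Proposition 4 and (3). Case B is proved in Section 5. We now deduce Theorem 1.

**Step 1: convergence of the spectrum.** Since $J(n)\to1$ for each $n$, (P4) shows that $T^*JT\to1$ strongly on $\mathcal F$. By (P1) and the Schwarz lemma, $\mathcal D(z_N)\phi\to L_\infty\phi$ in $\mathcal F^-$ for every $\phi\in\mathcal F^+_{\rm fin}$.

Suppose that $\psi_N\in\mathcal F^{\le N}$, and that $\xi_N=T^*\psi_N$ is bounded in $\mathcal F^+$ and converges to $\xi$ in $\mathcal F$. Then $T^*JT\xi_N\to\xi$ weakly in $\mathcal F^+$, so (P3) gives
$$\langle\psi_N,\mathbb H'JT\phi\rangle=\langle T^*JT\xi_N,\mathcal D(z_N)\phi\rangle\longrightarrow\langle\xi,L_\infty\phi\rangle.\tag{4}$$
First take $\psi_N=JT\phi'$ with $\phi'\in\mathcal F^+_{\rm fin}$. This space is a form core for $L_\infty$, so the min-max principle gives $\limsup\,(E_{N,j}-\kappa(z_N))\le e'_j$.

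Next take for $\psi_N$ the first $j+1$ orthonormal eigenvectors of $\mathbb H'$. By (P5) and compactness, the vectors $\xi_N$ converge along a subsequence to orthonormal vectors. By (4), these are eigenvectors of $L_\infty$ with the limiting eigenvalues. Hence $E_{N,j}-\kappa(z_N)\to e_j'$ for every $j$.

Let $\mathcal E$ be the eigenspace of $L_\infty$ belonging to the level $I$. Let $\Gamma$ be a small fixed circle around its eigenvalue. For small $z_N$ and $\varrho$, the circle has distance at least $c$ from the spectrum of $\mathbb H'$, and $\mathbb P$ is its Riesz projection. By (P1), $R(\zeta)=(\zeta-\mathcal D(0))^{-1}:\mathcal F^-\to\mathcal F^+$ is uniformly bounded on $\Gamma$. Its Riesz projection $\pi_0$ converges to the projection onto $\mathcal E$.

Put $\iota=\Pi_{M_0}|_{\mathcal E}$, with $M_0$ fixed and so large that $\|\iota^*\pi_0\iota-1\|\le\frac14$.

**Step 2: the perturbation series.** Write $\mathcal D(z)=\sum_jz^j\mathcal D_j$. By Cauchy's estimate, $\|\mathcal D_j\Pi_M\|_{\mathcal F^+\to\mathcal F^-}\le C(CM)^{j/2}$. Since the bandwidth is bounded, for $j\geq1$ and $0<t\le s\le1$ we get
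$$\|\mathcal D_j\|_{\mathcal F^+_s\to\mathcal F^-_{s-t}}\le C\sup_{n}\,(C(n+1))^{j/2}e^{-tn}\le(Cj/t)^{j/2}.\tag{5}$$

We next use the Combes–Thomas argument. Conjugation by $e^{s\min(\mathcal N,n)}$ changes $\mathcal D_0$ by $O(s)$ in $\mathcal L(\mathcal F^+,\mathcal F^-)$, uniformly in $n$. Use a Neumann series and let $n\to\infty$. This gives a fixed $s>0$ such that $R(\zeta):\mathcal F^-_t\to\mathcal F^+_t$ is uniformly bounded for $0\le t\le2s$ and $\zeta\in\Gamma$.

Define $u_0=R\iota$ and
$$u_\ell=R\sum_{j=1}^\ell\mathcal D_ju_{\ell-j}=\sum_{m\geq1}\ \sum_{\substack{j_1+\dots+j_m=\ell\\ j_i\geq1}}R\mathcal D_{j_1}R\cdots\mathcal D_{j_m}R\,\iota .$$
The last expression has $2^{\ell-1}$ terms. As in Ovsyannikov's method, start from the weight $2s$ and apply (5) to $\mathcal D_{j_i}$ with $t=sj_i/\ell$. This yields
$$\|u_\ell\|_{\mathcal E\to\mathcal F^+_s}\le C(C\ell)^{\ell/2}.\tag{6}$$

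**Step 3: truncation.** Put $u^M(z,\zeta)=\Pi_M\sum_{\ell<M}z^\ell u_\ell(\zeta)$. For small $\delta$, (6) bounds $z^\ell u_\ell$ by $C2^{-\ell}$ when $z\in\mathbb D_M$ and $\ell\le M$. Hence, on $\mathbb D_M$,
$$\|u^M\|_{\mathcal E\to\mathcal F_s^+}\le C,\qquad\|u^M-u^{M-1}\|_{\mathcal E\to\mathcal F^+_{s/2}}\le Ce^{-cM}.\tag{7}$$

By (P1), the residual $\eta^M=(\zeta-\mathcal D(z))u^M-\iota$ is holomorphic and bounded by $C$ on $\mathbb D_M$, as a map $\mathcal E\to\mathcal F^-$. By the recursion, its Taylor coefficient of order $m<M$ equals
$$\sum_{j+\ell=m}(\mathcal D_j-\zeta\delta_{j0})(1-\Pi_M)u_\ell .$$
By (5) and (6), this has norm at most $C(CM)^{m/2}e^{-sM/2}$. By Cauchy's estimate, the terms of order at least $M$ contribute at most $C2^{-M}$ on the disc of half the radius. After decreasing $\delta$, we therefore have
$$\|\eta^M\|_{\mathcal E\to\mathcal F^-}\le Ce^{-cM}\quad\text{on }\mathbb D_M.\tag{8}$$

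**Step 4: comparison with the true resolvent.** Suppose that $z_N\in\mathbb D_M$. By (P3),
$$(\zeta-\mathbb H')JTu^M=JT\iota+JT\eta^M .$$
Equip $\Pi_N\mathcal F^+$ with the form norm of $\mathbb H'+C$. By (P4) and (P5), this norm dominates both $\|\psi\|_\circ$ and $\|T^*J\psi\|_+$. So (8) shows that $JT\eta^M$ is $O(e^{-cM})$ in the dual norm. By the spectral theorem, $(\zeta-\mathbb H')^{-1}$ is uniformly bounded from the dual norm to the form norm. Thus
$$\big\|(\zeta-\mathbb H')^{-1}JT\iota-JTu^M(z_N,\zeta)\big\|_{\mathcal E\to\mathcal F^\circ}\le Ce^{-cM}.\tag{9}$$

For $n\le M$ and $z\in\mathbb D_M$, put $J_z(n)=\prod_{i=0}^{n-1}(1-z^2(i-1)/\Lambda)^{1/2}$. This is holomorphic, is bounded by $e^{\delta^2n}$, and equals $J(n)$ at $z=z_N$. Let $s'$ correspond to $s/2$ in (P2), and take $\delta\le\min(1,s')/2$. For $\nu=0,1$ define
$$Y_\nu^M(z)=\frac1{2\pi i}\oint_\Gamma\zeta^\nu J_z(\mathcal N)\,\Pi_M\,T(z)\,u^M(z,\zeta)\,d\zeta .$$
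By (7), $T(z)u^M$ is bounded in $\mathcal F^\circ_{s'}$, and its successive differences there are $O(e^{-cM})$. Half of the weight absorbs $J_z$. The other half makes the contribution of the sectors $n\ge M$ exponentially small. Together with (9), this verifies the conditions of Lemma 5(a). We conclude that
$$X=\mathbb PJT\iota\qquad\text{and}\qquad\mathbb H'X$$
are Gevrey in $\mathcal L(\mathcal E,\mathcal F^\circ)$, with $X_0=T(0)\pi_0\iota$.

**Step 5: conclusion.** We have $\|X_0^*X_0-1\|\le\frac14$, so $X^*X$ is invertible for small $z_N$. Since $\mathbb P$ has rank $r=\dim\mathcal E$,
$$\mathbb P=X(X^*X)^{-1}X^* .$$
Lemma 5(b) now gives part (a).

The numbers $E_{N,j}$, $j\in I$, are exactly the eigenvalues of the Hermitian matrix
$$\mathsf M=\kappa(z_N)+(X^*X)^{-1/2}X^*\mathbb H'X(X^*X)^{-1/2},$$
and $\mathsf M/\Lambda$ is Gevrey. Weyl's inequality and Lemma 5(c) give part (d).

By (P1) and (P2), $Y^M_\nu(-z)=\Theta Y_\nu^M(z)\Theta$. The formal series of $\mathsf M$ inherits this symmetry, so that of $\operatorname{Tr}\mathsf M$ is even. Since $\sqrt{(2k)!}\le2^kk!$, part (c) follows.

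For part (b), let $\bar A=\langle\varphi^{\otimes m},A\varphi^{\otimes m}\rangle$. Let $t=h$ in Case A and $t=1-|\varphi\rangle\langle\varphi|$ in Case B, and put $\tau=t_1+\dots+t_m$. If $\pi$ is the projection onto $\varphi^{\otimes m}$, then $\pi(A-\bar A)\pi=0$ and $(1+\tau)(1-\pi)\le C\tau$. So in any normalized bosonic state,
$$|\langle A-\bar A\rangle|\le C_A\big(\langle\tau\rangle^{1/2}+\langle\tau\rangle\big),\qquad\langle\tau\rangle\le\tfrac mN\langle U^*SU\rangle .$$
Also $\mathbf 1(\mathcal N>N)\le C\lambda S$. Hence $\pm(\mathbb A_N-\bar A)\le C_A\lambda^{1/2}S$ on $\mathcal F$.

Finally, $\operatorname{Tr}\mathbb P=r$ for all large $N$, so $\operatorname{Tr}\mathbb P_\ell=r\delta_{\ell0}$. The remainder in (a) is therefore traceless, and we may replace $\mathbb A_N$ by $\mathbb A_N-\bar A$. Part (b) then follows from (a). ∎

## 5. Proof of Proposition 6 in Case B

We use a Bogoliubov transformation built from the torus scattering solution, as in [2]; see also [3, 13]. We complete a square in the interaction, in the spirit of [14, 15]. The new point is that the transformation depends holomorphically on the coupling.

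Momenta range over $2\pi\mathbb Z^d\setminus\{0\}$, and $a_x=\sum_pe^{ipx}a_p$. Since $d\le3$, we have $\sum_p|p|^{-4}<\infty$. In double integrals, $v$ means $v(x-y)$. For complex $z$ we put $\varepsilon=z/\sqrt\Lambda$.

### 5.1 The transformation

Let $G$ be the kernel of $(-\Delta)^{-1}$ on functions of mean zero, and let $G_1\ge c$ be the kernel of $(1-\Delta)^{-1}$. The difference $G-G_1$ is bounded, so $|G|\le CG_1$. Therefore
$$\||G|*v\|_\infty\le C\Lambda,\qquad\sum_p\hat v_p^2/p^2\le C\Lambda,\qquad v\le\Lambda(1-\Delta).\tag{10}$$
The last bound is the Schur test for the kernel $v^{1/2}(x)G_1(x-y)v^{1/2}(y)$.

For $|z|<z_1$ with $z_1$ small, a Neumann series in $L^\infty$ solves
$$\sigma=-\tfrac12G*w,\qquad w=v(1+\varepsilon^2\sigma).$$
The solution $\sigma=\sigma^z$ is even in $x$, even and holomorphic in $z$, and real for real $z$. Its Fourier coefficients satisfy $2p^2\sigma_p=-\hat w_p$. We have $|w|\le2v$, and (10) gives
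$$\|\sigma\|_\infty\le C\Lambda,\qquad|\hat w_p-\hat v_p|\le C|z|^2,\qquad|\sigma_p|\le C/p^2,\qquad\sum_pp^2|\sigma_p|^2\le C\Lambda.\tag{11}$$

Put $c_p=\cosh\sigma_p$ and $s_p=\sinh\sigma_p$. For a polynomial $X$ in the creation and annihilation operators, let $\tilde X$ be the result of the substitution
$$a_p\mapsto c_pa_p+s_pa^*_{-p},\qquad a_p^*\mapsto c_pa_p^*+s_pa_{-p}.$$
With $\mathcal B(\sigma)=\frac12\sum_p\sigma_p(a_p^*a_{-p}^*-a_pa_{-p})$, define
$$T(z)=e^{\mathcal B(\sigma^0)}\,e^{\mathcal B(\sigma^z-\sigma^0)} .$$
For real $z$ this is the unitary $e^{\mathcal B(\sigma^z)}$, and $\tilde X=T(z)^*XT(z)$.

By (11), $\tilde{\mathcal N}$ and $\tilde K_1$ have bandwidth 2 and are bounded by $C(\mathcal N+1)$. For real $z$, the substitution rule and (11) also give
$$\|T\xi\|_\circ\le C\|\xi\|_\circ,\qquad\|T\xi\|_+^2\le C\|\xi\|_+^2+C\Lambda\|\xi\|^2,\tag{12}$$
and the same bounds for $T^*$. Moreover, $T$ and $T^*$ preserve the space $\{\psi:\mathcal N^j\psi\in\mathcal F^+\text{ for all }j\}$, because $\mathcal N^jT=T\tilde{\mathcal N}^j$ and $\sum_p p^2s_p^2<\infty$. For real $z$, the identities below hold as forms on this space.

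### 5.2 Proof of (P1) and (P3)

Put
$$B_{xy}=a_xa_y-\sigma(x-y),\qquad B^\dagger_{xy}=a_x^*a_y^*-\sigma(x-y),\qquad Q=\tfrac12\iint vB_{xy}^\dagger B_{xy}.$$
For real $z$ we have $Q\ge0$. Since $W=v-\hat v_0$ and $\int a_y\,dy=0$,
$$K_2=\tfrac12\iint vB^\dagger_{xy}+\tfrac12\int v\sigma,\qquad K_3=\iint vB^\dagger_{xy}a_y .\tag{13}$$
Expanding $Q$ gives
$$K_0+F(\mathcal N)K_1+K_2+K_2^*+\varepsilon^2K_4=H^w+\varepsilon^2Q+\mathcal R-\tfrac{\varepsilon^2}2\int v\sigma^2,\tag{14}$$
where
$$H^w=\sum_p(p^2+\hat v_p)a_p^*a_p+\tfrac12\sum_p\hat w_p(a_p^*a_{-p}^*+a_pa_{-p}),\qquad\mathcal R=-\varepsilon^2(\mathcal N-1)\big(K_1+\tfrac12\hat v_0\mathcal N\big).$$

**The quadratic part.** Substitution gives $\widetilde{H^w}-\frac{\varepsilon^2}2\int v\sigma^2=\kappa(z)+L(z)$, where
$$\kappa(z)=\sum_p\big[(p^2+\hat v_p)s_p^2+\hat w_pc_ps_p\big]-\tfrac{\varepsilon^2}2\int v\sigma^2,$$
$$L(z)=\sum_p\alpha_pa_p^*a_p+\tfrac12\sum_p\gamma_p(a_p^*a_{-p}^*+a_pa_{-p}),\qquad\alpha_p\pm\gamma_p=(p^2+\hat v_p\pm\hat w_p)e^{\pm2\sigma_p}.$$
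By (11), $|\kappa|\le C\Lambda$. Because $2p^2\sigma_p+\hat w_p=0$, we have $|\alpha_p-p^2|\le C$ and $|\gamma_p|\le C/p^2$.

As $z,\varrho\to0$, both $\hat v_p$ and $\hat w_p$ tend to $b$ for each $p$. By dominated convergence, $L(z)\to L_\infty$ in $\mathcal L(\mathcal F^+,\mathcal F^-)$, where $L_\infty$ has the coefficients
$$\alpha_p\pm\gamma_p=(p^2+b\pm b)e^{\mp b/p^2}\ge2cp^2 .$$
By Bogoliubov's diagonalization, such a quadratic operator is unitarily equivalent to $\sum_p(\alpha_p^2-\gamma_p^2)^{1/2}a_p^*a_p$ minus a nonnegative constant, which is at most $\sum_p\gamma_p^2/\alpha_p$. Thus $L_\infty$ has the eigenvalues $e_j+{\rm const}$. The same fact, with $\alpha_p-cp^2$ in place of $\alpha_p$, gives $L_\infty\ge cK_0-C$. Hence
$$L(z)\ge c(1+K_0)-C\quad\text{for small real }z\text{ and small }\varrho.\tag{15}$$

**The remaining terms.** Define $\mathcal D(z)=\tilde D(\varepsilon)-\kappa(z)$. By (14), this means
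$$\mathcal D(z)=L(z)+\varepsilon^2\tilde Q+\tilde{\mathcal R}+\big(F(\tilde{\mathcal N})F(\tilde{\mathcal N}+1)-1\big)\widetilde{K_2^*}+\varepsilon\tilde K_3+\varepsilon F(\tilde{\mathcal N})\widetilde{K_3^*}.\tag{16}$$
Property (P3) follows from (3). The bandwidth and the parity can be read off from (16).

Write $\tilde a_x=a_x+d_x$. The sequences $s_p$ and $c_p-1$ are bounded in $\ell^2$, so $\|d_x\psi\|\le C\|\psi\|_\circ$ uniformly in $x$. The commutation relations give $\tilde B_{xy}=a_xa_y+B'_{xy}$, where
$$B'_{xy}=d_xa_y+d_ya_x+d_xd_y+\sum_p(s_p-\sigma_p)e^{ip(x-y)} .$$
The large term $\sigma(x-y)$ has cancelled, and the last sum is bounded by $C$. Using $\int v\le C$, and (10) for the term $a_xa_y$, we obtain
$$\iint v\|B'_{xy}\psi\|^2\le C\|(\mathcal N+1)\psi\|^2,\qquad\iint v\|\tilde B_{xy}\psi\|^2\le C\Lambda\|(\mathcal N+1)^{1/2}\psi\|_+^2.\tag{17}$$

The adjoint of $\widetilde{B^\dagger_{xy}}$ is $\tilde B_{xy}$ evaluated at $\bar z$. Let $\phi,\psi$ have at most $M+10$ particles. Then (13), (17) and Cauchy–Schwarz give
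$$|\langle\phi,\tilde Q\psi\rangle|\le C\Lambda M\|\phi\|_+\|\psi\|_+,\qquad|\langle\phi,\widetilde{K_2^*}\psi\rangle|\le C\Lambda\|\phi\|_\circ\|\psi\|_+,$$
$$|\langle\psi,\tilde K_3\phi\rangle|+|\langle\phi,\widetilde{K_3^*}\psi\rangle|\le C(\Lambda M)^{1/2}\|\phi\|_\circ\|\psi\|_+ .$$
On such vectors, $\tilde{\mathcal N}$ and its adjoint are bounded by $CM$ in the norm $\|\cdot\|_\circ$. Also $|\langle\phi,\tilde{\mathcal R}\psi\rangle|\le C|\varepsilon|^2M\|\phi\|_\circ\|\psi\|_\circ$. Inserting these bounds in (16), we find
$$\|(\mathcal D(z)-L(z))\Pi_M\|_{\mathcal F^+\to\mathcal F^-}\le C|z|M^{1/2}\qquad\text{for }|z|<z_1M^{-1/2}.$$
The matrix elements are holomorphic in $z$, so this bounded family is holomorphic. This proves (P1).

### 5.3 Proof of (P2) and (P4)

Only the weighted bound in (P2) remains. Suppose that $X$ has bandwidth 2 and $\|X\psi\|\le\mu\|(\mathcal N+1)\psi\|$. For an $n$-particle vector $\psi_n$ and $t=s/4$,
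$$\|X^j\psi_n\|\le\mu^j(n+2j)^j\|\psi_n\|\le j!\,(\mu e^{2t}/t)^je^{tn}\|\psi_n\| .$$
First take $X=\mathcal B(\sigma^z-\sigma^0)$, for which $\mu\le C|z|^2$ by (11). For small $z$, the exponential series then converges uniformly in $\mathcal L(\mathcal F_s,\mathcal F_{s/2})$. Next take $X=2s'T(0)^*\mathcal NT(0)$ with $s'$ small. This gives $\|e^{2s'\mathcal N}T(0)\psi_n\|\le2e^{tn}\|\psi_n\|$, so $T(0):\mathcal F_{s/2}\to\mathcal F_{2s'}\subset\mathcal F^\circ_{s'}$ is uniformly bounded. This proves (P2).

From now on $z=z_N$. The first bound in (P4) follows from (12). For the second, put
$$g(n)=f(n)f(n+1)-1,\qquad\text{so that}\quad|g(n)|\le C\min\{1,\lambda(n+1)\}.$$
The operator $\mathsf b_p=Ta_pT^*=c_pa_p-s_pa_{-p}^*$ satisfies
$$\mathsf b_pJ=J(\mathcal N+1)\,\mathsf b_p+s_pa^*_{-p}\,g(\mathcal N)J .$$
With $\psi=T\xi$, (11) therefore gives
$$\|K_0^{1/2}T^*J\psi\|^2=\sum_pp^2\|\mathsf b_pJ\psi\|^2\le C\|\xi\|_+^2+C\|(\Lambda+\mathcal N)^{1/2}g(\mathcal N)\psi\|^2 .$$
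Since $\lambda\Lambda\le1$, we have $(\Lambda+n)g(n)^2\le C(n+1)$. So (12) yields (P4).

### 5.4 Proof of (P5)

**Step 1: few excitations.** We claim that (P5) holds for $\psi$ supported in $\mathcal N\le\delta N$, provided $\delta$ is a small constant and $z_N^2\le\delta$. On this support, $\lambda(\Lambda+\mathcal N+1)\le4\delta$. Put $\xi=T^*\psi$. By (14),
$$\mathbb H'=TL(z_N)T^*+\lambda Q+\mathcal R+\big[K_2g(\mathcal N)+\varepsilon K_3f(\mathcal N)+{\rm h.c.}\big].$$
By (12), $|\langle\psi,\mathcal R\psi\rangle|\le C\delta\|\xi\|_+^2$.

For $q\in2\pi\mathbb Z^d$, put $Z_q=\iint v\,e^{-iqy}B_{xy}$. Then (13) reads $K_2=\frac12Z_0^*+\frac12\int v\sigma$ and $K_3=\sum_{q\ne0}Z_q^*a_q$. We need two bounds:
$$\sum_q\|Z_q\psi\|^2\le C\langle\psi,Q\psi\rangle,\qquad|\langle Z_q\psi,\psi'\rangle|\le C\|\xi\|_+\|(\Lambda+\mathcal N)^{1/2}\psi'\|.\tag{18}$$
The first follows from Parseval's identity in $y$ and Cauchy–Schwarz in $x$.

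For the second, (17) shows that $T^*Z_qT$ equals $\sum_{p\ne q}\hat v_pa_{q-p}a_p$ plus an operator of bandwidth 2 bounded by $C(\mathcal N+1)$. With $\xi'=T^*\psi'$, (10) gives
$$\sum_{p\neq q}|\hat v_p|\,\|a_p\xi\|\,\|a^*_{q-p}\xi'\|\le\|\xi\|_+\Big(\sum_{p\neq q}\frac{\hat v_p^2}{p^2}\big(\|\xi'\|^2+\|a_{q-p}\xi'\|^2\big)\Big)^{1/2}\le C\|\xi\|_+\|(\Lambda+\mathcal N)^{1/2}\xi'\| .$$
Now (12) completes the proof of (18).

The second bound in (18), together with $|\int v\sigma|\le C\Lambda$, gives
$$|\langle\psi,K_2g(\mathcal N)\psi\rangle|\le C\delta\|\xi\|_+^2 .$$
Split $K_3$ at $|q|=p_0$. By the same bound, the terms with $|q|\le p_0$ contribute at most $Cp_0^d\delta^{1/2}\|\xi\|_+^2$. By the first bound in (18), the remaining terms and their adjoints contribute at most
$$\lambda\langle\psi,Q\psi\rangle+C\sum_{|q|>p_0}\|a_q\psi\|^2\le\lambda\langle\psi,Q\psi\rangle+Cp_0^{-2}\|\xi\|_+^2+C\|\xi\|^2 .$$
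Choose $p_0$ large and then $\delta$ small. The claim follows from (15).

**Step 2: a rough global bound.** We show that, as $z_N,\varrho\to0$,
$$\mathbb H_N\ge\tfrac12K_0-o(N).\tag{19}$$
Let $E'_n$ be the lowest eigenvalue of
$$H_n'=-\tfrac12\sum_{j\le n}\Delta_j+\lambda\sum_{i<j\le n}v(x_i-x_j)$$
on the full $L^2$ space, with $\lambda=1/(N-1)$ for every $n$. The ground state $\Psi$ of $H_N'$ is positive and symmetric. It suffices to prove $E_N'\ge N\hat v_0/2-o(N)$.

Trial states with constant factors give $E'_N\le N\hat v_0/2$ and $E_N'\le E'_{N-3}+3\hat v_0$. In particular, $\|\nabla_1\Psi\|\le C$.

Following an idea of [16], we bound the three-particle density $\rho=\int\Psi^2\,dx_4\cdots dx_N$. Since $v\ge0$, the Trotter formula gives the pointwise inequality
$$\Psi\le e^{E_N'}\big(e^{(\Delta_1+\Delta_2+\Delta_3)/2}\otimes e^{-H'_{N-3}}\big)\Psi .$$
Taking the $L^2$ norm in $x_4,\dots,x_N$ yields $\rho^{1/2}\le e^{3\hat v_0}e^{(\Delta_1+\Delta_2+\Delta_3)/2}\rho^{1/2}\le C$.

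For $t>0$, write $v-e^{t\Delta}v=\nabla\cdot\mathbf y$ with $\mathbf y=-\int_0^t\nabla e^{s\Delta}v\,ds$. Then $\|\mathbf y\|_1\le C\sqrt t$, and $\|\mathbf y\|_2^2\le C\Lambda$ by (10). Symmetry, integration by parts and $\rho\le C$ give
$$|\langle\Psi,(\nabla\cdot\mathbf y)(x_1-x_2)\Psi\rangle|\le2\|\nabla_1\Psi\|\,\Big\|\lambda\sum_{j\ge2}\mathbf y(x_1-x_j)\Psi\Big\|\le C\big(\|\mathbf y\|_1^2+\lambda\|\mathbf y\|_2^2\big)^{1/2}\le C(t+z_N^2)^{1/2}.$$

Since $|\sum_je^{ipx_j}|^2\ge0$, the numbers $m_p=\langle\Psi,e^{ip(x_1-x_2)}\Psi\rangle$ lie in $[-\lambda,1]$. Also $|\hat v_p-\hat v_0|\le Cp^2\varrho^2$. Therefore
$$\langle\Psi,(e^{t\Delta}v)(x_1-x_2)\Psi\rangle=\hat v_0+\sum_{p\neq0}e^{-tp^2}\hat v_pm_p\ge\hat v_0-C_t(\lambda+\varrho^2).$$
Finally, $E'_N\ge\frac N2\langle\Psi,v(x_1-x_2)\Psi\rangle$. Letting first $z_N,\varrho\to0$ and then $t\to0$ proves (19).

**Step 3: localization.** We localize in $\mathcal N$ as in [7]. Let $\chi_1,\chi_2$ be smooth functions of $\mathcal N/(\delta N)$ with $\chi_1^2+\chi_2^2=1$. Choose $\chi_1=1$ for $\mathcal N\le\delta N/2$ and $\chi_1=0$ for $\mathcal N\ge\delta N$. For a small constant $c_0>0$, consider the form
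$$\mathsf A=\mathbb H'-c_0\,T(1+K_0)T^*\quad\text{on }\Pi_N\mathcal F^+ .$$
Step 1 gives $\chi_1\mathsf A\chi_1\ge-C$. By (19), (12) and $|\kappa|\le C\Lambda=o(N)$, we have, for small $z_N$ and $\varrho$,
$$\chi_2\mathsf A\chi_2\ge\chi_2\big(\tfrac14K_0-o(N)\big)\chi_2\ge0 .$$

The form $\mathsf A$ has bandwidth 2. By Lemma 3, (10) and (12), it is bounded by $C\Lambda(1+K_0)$. The blocks of $\mathsf A-\sum_i\chi_i\mathsf A\chi_i$ are those of $\mathsf A$, multiplied by $\frac12\sum_i(\chi_i(n)-\chi_i(n'))^2\le C_\delta N^{-2}$. By (12), the localization error is therefore at most
$$C_\delta N^{-2}\Lambda\|\psi\|_+^2\le C_\delta z_N^4\|T^*\psi\|_+^2 .$$
For small $z_N$, this is at most $\frac12c_0\|T^*\psi\|_+^2$. This proves (P5), and completes the proofs of Proposition 6 and Theorem 1. ∎

## 6. Proof of Theorem 2

Let $\mathsf K\ge0$ be the Hilbert–Schmidt operator with kernel $\varphi(x)W(x,y)\varphi(y)$. If $W=0$, then $v(x-y)$ has the form $g(x)+g(y)$, and translation invariance forces $v$ to be constant. So $\mathsf K\ne0$. Since $[K_2^*,K_2]\ge\frac12\|\mathsf K\|_{\rm HS}^2$, the operator $K_2$ is injective on every sector.

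**Proof of (a).** By Proposition 4, the results of [1] apply. Thus, by [1, Definition 3.3 and Corollary 3.4], for $\ell\geq1$,
$$\mathbb P_\ell=-\sum_{\nu\ge1}\ \sum_{\substack{j_1+\dots+j_\nu=\ell\\ j_i\ge1}}\ \sum_{\substack{k_1+\dots+k_{\nu+1}=\nu\\ k_i\ge0}}\mathbb O_{k_1}\mathbb H_{j_1}\cdots\mathbb O_{k_\nu}\mathbb H_{j_\nu}\mathbb O_{k_{\nu+1}}.\tag{20}$$
Here $\mathbb O_0=-\mathbb P_0$, and $\mathbb O_k=(1-\mathbb P_0)(e_0-\mathbb H_0)^{-k}$ for $k\geq1$. The operator $\mathbb H_j$ is the coefficient of $\varepsilon^j$ in (2). It is a polynomial of degree at most $j+2$ and parity $(-1)^j$ in $a,a^*$. Up to quadratic terms, $\mathbb H_2=K_4-\mathcal N(K_1+K_2+K_2^*)$.

We use the standard diagonalization of $\mathbb H_0$ (see [6]). On $\{\varphi\}^\perp$, put $\omega=(h^2+2h^{1/2}\mathsf Kh^{1/2})^{1/2}$, and define $\mathsf U,\mathsf V$ by $\mathsf U\pm\mathsf V=\omega^{\mp1/2}h^{\pm1/2}$. The operators $\mathsf U\pm\mathsf V$ are real, bounded and invertible, and $\mathsf V$ is Hilbert–Schmidt. There is a unitary $\mathbb U$ with
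$$\mathbb U\mathbb H_0\mathbb U^*=e_0+d\Gamma(\omega),\qquad\mathbb Ua(g)\mathbb U^*=a(\mathsf Ug)+a^*(\mathsf Vg)\quad\text{for real }g .$$
Operator monotonicity of the square root gives $\omega\ge h$. Since $\mathsf K\ne0$, also $\mathsf V\ne0$.

The part of $\mathbb U\mathbb H_j\mathbb U^*$ that raises $\mathcal N$ by $j+2$ has the form $a^*(\theta_j)=\int\theta_j\,a^*_{x_1}\cdots a^*_{x_{j+2}}$, with a symmetric $\theta_j\in L^2$. We claim that $\theta_2\ne0$.

For real $\xi\perp\varphi$, put $u=\mathsf U^*\xi$ and $u'=\mathsf V^*\xi$. The number $\langle\xi^{\otimes4},\theta_2\rangle$ is obtained by replacing $a_x^*$ by $u(x)$ and $a_x$ by $u'(x)$ in the quartic part of $\mathbb H_2$:
$$\langle\xi^{\otimes4},\theta_2\rangle=\tfrac12\iint W(x,y)(uu')(x)(uu')(y)-\tfrac12\langle u,u'\rangle\,\langle u+u',\mathsf K(u+u')\rangle.\tag{21}$$
The first term is nonnegative, because $W$ is a positive semidefinite kernel. Moreover,
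$$\|u+u'\|^2=\|h^{1/2}\omega^{-1/2}\xi\|^2\le\|\xi\|^2=\|u\|^2-\|u'\|^2 ,$$
so $\langle u,u'\rangle\le-\|u'\|^2$. Choose $\xi$ outside the two proper subspaces $\{u'=0\}$ and $\{\mathsf K(u+u')=0\}$. Then (21) is strictly positive, which proves the claim.

Let $j\in\{1,2\}$ be minimal with $\theta_j\ne0$, and put $m=j+2$. For $i\ne j$, the operator $\mathbb U\mathbb H_i\mathbb U^*$ raises $\mathcal N$ by strictly less than $im/j$. For $i>j$, this is the inequality $i+2<im/j$. For $i=1$ and $j=2$, it follows from $\theta_1=0$ and parity. The operators $\mathbb U\mathbb O_k\mathbb U^*$ preserve $\mathcal N$, and $\mathbb U\mathbb P_0\mathbb U^*$ projects onto the vacuum $\Omega$.

Consequently, only the term $(\mathbb O_1\mathbb H_j)^n\mathbb P_0$ of (20) contributes to the $mn$-particle component of $\mathbb U\mathbb P_{jn}\mathbb U^*\Omega$. That component is
$$\big(-d\Gamma(\omega)^{-1}a^*(\theta_j)\big)^n\Omega=\frac{(-1)^n}{n!}a^*(\theta')^n\Omega,\qquad\theta'=(\omega_1+\dots+\omega_m)^{-1}\theta_j\neq0 .$$
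The identity follows by induction from $[d\Gamma(\omega),a^*(\theta')]=a^*(\theta_j)$.

Choose a unit vector $\xi$ with $c_1=|\langle\xi^{\otimes m},\theta'\rangle|>0$. Testing against $\xi^{\otimes mn}$ gives
$$\|\mathbb P_{jn}\|\ge c_1^n\,\frac{\sqrt{(mn)!}}{n!}\ge c_1^n\sqrt{(jn)!}\,.$$
Every even $\ell$ is a multiple of $j$, so (a) follows.

**Proof of (b).** Suppose that $\mathsf B$ exists. Then $\Phi(\nu)=\int_0^\infty e^{-(\nu-1)t}\mathsf B(t)\,dt$ is bounded and holomorphic on a half-plane $\operatorname{Re}\nu>\nu_0$, and $\Phi(N)=\lambda\mathbb P$ for large $N$.

Choose an $n'$-particle vector $\phi'$ in the domain of $K_0$ with $\chi=\mathbb P_0\phi'\ne0$. Let $n>\max(\nu_0,n'+1)$, and let $\phi$ be any $(n+2)$-particle vector in the domain of $K_0$. Since $v^2\le C(1-\Delta)$, every $K_i$ and $K_i^*$ maps $\phi$ and $\phi'$ into $\mathcal F$. As $\mathbb P$ commutes with $\mathbb H_N$, for large $N$ we have
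$$\langle\mathbb H_N\phi,\Phi(N)\phi'\rangle-\langle\phi,\Phi(N)\mathbb H_N\phi'\rangle=0 .$$

Write out the left side using (2), and replace $N$ by $\nu$. The result is a polynomial in $(\nu-1)^{-1/2}$ and finitely many $f(i)=\sqrt{(\nu-i)/(\nu-1)}$. Its coefficients are matrix elements of $\Phi(\nu)$. It is bounded and holomorphic for $\operatorname{Re}\nu>n+3$, and it vanishes at all large integers. These zeros violate the Blaschke condition, so it vanishes identically.

Continue this identity along a loop in $\operatorname{Re}\nu>\nu_0$ that winds once around $n$ and around no other integer. Only $f(n)$ changes sign. It occurs only in the term $f(n)f(n+1)\langle K_2^*\phi,\Phi(\nu)\phi'\rangle$, which must therefore vanish.

Hence $\langle K_2^*\phi,\mathbb P\phi'\rangle=0$, and letting $N\to\infty$ gives $K_2\chi^{(n)}=0$. So $\chi^{(n)}=0$ for all large $n$. Let $\chi^{(n_0)}$ be the last nonzero component. The $(n_0+2)$-particle component of the equation $\mathbb H_0\chi=e\chi$ reads $K_2\chi^{(n_0)}=0$. This contradicts the injectivity of $K_2$. ∎
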